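# A Short Proof of the Static Pricing Guarantee for Reusable Resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** A firm rents $C$ identical units to several classes of price-sensitive customers, who are lost if every unit is busy. Elmachtoub and Shi (2023) proved that, with regular valuations and arbitrary service time distributions, one fixed price per class earns at least a fraction $G(C)\ge 15/19$ of the optimal dynamic revenue. We give a short, elementary proof of their theorem, including its upper bound. The main observation is that, under every policy, the service level multiplied by one plus the offered load equals $\mathbb E[\min\{N+1,C\}]$, where $N$ is the number of busy units. The guarantee then follows because the occupancy of an Erlang loss system increases stochastically with its load. The constant $15/19$ comes from five terms of a sum, and its tightness from factoring a cubic.

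## 1. Introduction

Rental cars, cloud servers and repairable spare parts return to stock once a customer has finished with them. A firm that manages such a *reusable* resource can profit from raising its prices when few units are free. Doing so optimally is difficult. With general service times, the best price depends on who is in service and on how long each service has lasted. Static pricing, which posts one fixed price per customer class, needs none of this information.

The main theorem of Elmachtoub and Shi (2023, Theorem 1) shows that little revenue is lost by this simplification. For $C$ units, any number of classes with regular valuations, and any service time distributions, static pricing earns at least the fraction

$$
G(C):=1-\frac{(C-1)^C/C!}{\sum_{i=0}^{C}(C-1)^i/i!}
$$

of the optimal dynamic revenue. The smallest value of $G(C)$ is $15/19$, and no guarantee above $0.78951$ is possible.

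We reprove this theorem in full. From queueing theory we use only Little's law and Erlang's formula. Our contributions are listed below and compared with the earlier arguments in Table 1.

1. We obtain the guarantee $G(C)$ from one identity and one monotonicity property of the truncated Poisson distribution. The property is proved by pairing the terms of a double sum.
2. We obtain $G(C)\ge 15/19$ from a single estimate for all $C\geq 2$, without comparing consecutive capacities.
3. We show by a hand calculation that $15/19$ is exactly the worst case of the best static policy. The optimal dynamic policy never has to be found.

| Step | Elmachtoub and Shi (2023) | Elmachtoub and Shi (2026), one location | This paper |
|---|---|---|---|
| Guarantee $G(C)$ | Stationary points of a two-variable ratio, using Harel's concavity theorem | Constrained two-variable minimization, using two monotonicity properties | One identity and one pairing of terms |
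| $G(C)\ge 15/19$ | Monotonicity in $C$, by backward induction | Identified with the 2023 bound | Five terms of a sum |
| Upper bound | Solution of a dynamic program, and a numerical example | A limiting family of instances | A limiting family checked by one cubic |

*Table 1. The steps of the proof.*

The proof of Theorem 1 uses no derivatives, induction or numerical computation. We do not treat the other theorems of Elmachtoub and Shi (2023), such as their bound for monotone hazard rate valuations.

### 1.1 Literature Review

*Single resource:* Levi and Radovanović (2010) use a fluid relaxation to obtain a guarantee equal to the Erlang service level at load $C$. Besbes, Elmachtoub and Sun (2022) prove the $15/19$ guarantee for one class with exponential service times. They introduce the static policy that we analyze and the reduction to service levels by Jensen's inequality. They also truncate the Erlang sum to five terms, as we do in Lemma 4. Elmachtoub and Shi (2023) bring in Little's law, which gives the bound $G(C)$ for multiple classes and general service times. The valuation distributions in our Lemma 5 are theirs. Bergquist and Elmachtoub (2023) combine averaging with Little's law for queues in which customers wait.

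*Networks:* The closest recent work is Elmachtoub and Shi (2026), which finds the exact guarantee of static pricing in vehicle sharing networks. With one location, their theorem gives $G(C)$ for a single class and shows that it is tight for the best static policy. The exact constants in our paper are therefore known, and our contribution is the proof. We compare the arguments after Theorem 1.

The stochastic monotonicity that we use is the classical monotone likelihood ratio property (Karlin and Rubin 1956). We include its proof.

## 2. Model and Preliminaries

There are $C\ge1$ units and $M\geq 1$ customer classes. Class $j$ arrives as a Poisson process of rate $\Lambda_j>0$. Its valuations have distribution $F_j$, and its service times have an arbitrary distribution with finite mean $1/\mu^j$. Arrival streams, valuations and service times are independent. A customer buys if a unit is free and the price is below the customer's valuation. Otherwise the customer is lost.

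Each $F_j$ is supported on an interval of $\mathbb R_+$ and has a continuous positive density $f_j$ in its interior. Choosing a price $p$ is then the same as choosing a demand rate $\lambda=\Lambda_j(1-F_j(p))\in[0,\Lambda_j]$. Let $p^j(\lambda)$ be the corresponding price. Let $r^j(\lambda)=\lambda p^j(\lambda)$ be the revenue rate, extended to $\lambda=0$ by continuity. We assume that $F_j$ is *regular*, meaning that $p-(1-F_j(p))/f_j(p)$ is nondecreasing. Equivalently, $r^j$ is concave. The set of these instances is denoted by $\Omega^M_{reg}(C)$.

The state $s$ records the class and elapsed service time of every customer in service. A *fully dynamic* policy $\boldsymbol\lambda$ assigns a rate $\lambda^j_s$ to each class and state. A *static* policy uses rates that do not depend on $s$. As in Elmachtoub and Shi (2023), policies are evaluated in steady state. With $N$ denoting the number of busy units, the revenue of a policy is

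$$
\mathcal R^{\boldsymbol\lambda}=\mathbb E\Big[\mathbf 1\{N<C\}\sum_{j=1}^M r^j(\lambda^j_s)\Big].
$$

We write $\boldsymbol\lambda^*$ for an optimal fully dynamic policy, $\mathcal R^*$ for its revenue, and $\mathcal R^{sta*}$ for the optimal static revenue.

For $x\ge0$, let $S_k(x)=\sum_{i=0}^k x^i/i!$, with $0^0=1$. Let $N_x$ be the truncated Poisson variable with

$$
\mathbb P(N_x=i)=\frac{x^i/i!}{S_C(x)},\qquad i=0,\dots,C,
$$

and define

$$
A(x):=\mathbb P(N_x<C)=\frac{S_{C-1}(x)}{S_C(x)}.
$$

In this notation, $G(C)=A(C-1)$. We use two classical results.

*Little's law* (Little 1961). The mean number of class $j$ customers in service equals their admission rate times their mean service time. Summing over classes, every policy satisfies

$$
\mathbb E[N]=\sum_{j=1}^M\frac{\mathbb E[\mathbf 1\{N<C\}\,\lambda^j_s]}{\mu^j}. \tag{1}
$$

*Erlang's formula* (Sevast'yanov 1957, Kaufman 1981). Under a static policy with rates $\lambda^j$, the variable $N$ is distributed as $N_x$ with $x=\sum_j\lambda^j/\mu^j$, whatever the service time distributions are.

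## 3. Multiple Classes and Regular Valuations

**Static Policy Construction.** Fix a fully dynamic policy $\boldsymbol\lambda$, and let $\alpha:=\mathbb P(N<C)$ be its *service level*. We have $\alpha>0$, since otherwise (1) would read $C=0$. Define

$$
\tilde\lambda^j:=\mathbb E[\lambda^j_s\mid N<C],\qquad \rho:=\sum_{j=1}^M\frac{\tilde\lambda^j}{\mu^j}.
$$

The static policy $\tilde{\boldsymbol\lambda}=(\tilde\lambda^1,\dots,\tilde\lambda^M)$ is the *average* of $\boldsymbol\lambda$, and $\rho$ is the *offered load*. The following reduction is that of Besbes et al. (2022) and Elmachtoub and Shi (2023).

**Lemma 1.** *Every policy and its average satisfy $\mathcal R^{\tilde{\boldsymbol\lambda}}\ge \dfrac{A(\rho)}{\alpha}\,\mathcal R^{\boldsymbol\lambda}$.*

*Proof.* Jensen's inequality, conditional on $N<C$, gives $\mathcal R^{\boldsymbol\lambda}\le\alpha\sum_j r^j(\tilde\lambda^j)$. Erlang's formula gives $\mathcal R^{\tilde{\boldsymbol\lambda}}=A(\rho)\sum_j r^j(\tilde\lambda^j)$. ∎

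**Main Result.**

**Theorem 1.** *Let $\tilde{\boldsymbol\lambda}$ be the average of $\boldsymbol\lambda^*$. Every instance in $\Omega^M_{reg}(C)$ satisfies*

$$
\mathcal R^{sta*}\ \ge\ \mathcal R^{\tilde{\boldsymbol\lambda}}\ \ge\ G(C)\,\mathcal R^*. \tag{2}
$$

*Moreover,*

$$
\inf_{C,M}\ \inf_{\Omega^M_{reg}(C)}\frac{\mathcal R^{sta*}}{\mathcal R^*}
=\inf_{C,M}\ \inf_{\Omega^M_{reg}(C)}\frac{\mathcal R^{\tilde{\boldsymbol\lambda}}}{\mathcal R^*}
=\inf_C G(C)=\frac{15}{19}. \tag{3}
$$

Since $0.78947<15/19<0.78951$, this contains every assertion of Theorem 1 of Elmachtoub and Shi (2023).

**Comparison to Prior Results.** Both earlier proofs of (2) minimize $A(\rho)/\alpha$ as a function of two variables. The 2023 proof shows that the ratio has at most one stationary point in one of the variables. That step needs an auxiliary function whose monotonicity is derived from Harel (1990).

The 2026 proof, specialized to one location, minimizes over $\alpha$ and the carried load $\alpha\rho$, subject to $\alpha\le1$ and $\alpha+\alpha\rho\le C$. It uses two monotonicity properties, one for adding load and one for transferring load to $\alpha$. The second constraint is the inequality in our Lemma 2, and the two properties are equivalent to the two assertions of our Lemma 3. (This comparison refers to the argument as laid out in Section 3.1 of that paper. We have not examined the deferred proofs of its lemmas.) The closed-form estimate in that paper gives about $0.63$ for $C=3$ and one location, so the constant $15/19$ needs a separate argument there.

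Our simplification is to recognize $(1+\rho)\alpha$ as the mean of an increasing function of the occupancy. Both monotonicity properties then become cases of one elementary inequality, and no minimization problem remains.

### 3.1 Proof of Theorem 1

If one more request is offered to the system, the occupancy becomes

$$
\min\{N+1,C\}=N+\mathbf 1\{N<C\}. \tag{4}
$$

We take the expectation of (4) twice, first under an arbitrary policy and then under the truncated Poisson distribution.

**Lemma 2.** *Every policy satisfies $(1+\rho)\,\alpha=\mathbb E[\min\{N+1,C\}]\le C$.*

*Proof.* By (1), $\mathbb E[N]=\alpha\rho$. Take expectations in (4). ∎

**Lemma 3.** *On $[0,\infty)$, the function $A(x)$ is nonincreasing and the function $(1+x)A(x)$ is nondecreasing.*

*Proof.* The distribution of $N_x$ gives $\mathbb E[N_x]=xA(x)$. Together with (4), this yields

$$
1-A(x)=\mathbb E[\mathbf 1\{N_x=C\}],\qquad (1+x)A(x)=\mathbb E[\min\{N_x+1,C\}].
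$$

Both have the form $\mathbb E[h(N_x)]$ with $h$ nondecreasing on $\{0,\dots,C\}$. For such an $h$ and $0\le x\le y$, pairing the terms $(i,k)$ and $(k,i)$ gives

$$
\mathbb E[h(N_y)]-\mathbb E[h(N_x)]
=\sum_{0\le i<k\le C}\frac{\big(h(k)-h(i)\big)\big(x^iy^k-x^ky^i\big)}{i!\,k!\,S_C(x)\,S_C(y)}\ \ge\ 0. \qquad ∎
$$

The guarantee now follows. If $\rho\le C-1$, then $\alpha\le1$ and Lemma 3 give

$$
\frac{A(\rho)}{\alpha}\ \ge\ A(\rho)\ \ge\ A(C-1)=G(C).
$$

If $\rho\ge C-1$, then Lemmas 2 and 3 give

$$
\frac{A(\rho)}{\alpha}\ \ge\ \frac{(1+\rho)A(\rho)}{C}\ \ge\ \frac{C\,A(C-1)}{C}=G(C).
$$

By Lemma 1, the average of any policy earns at least $G(C)$ times the revenue of that policy. This proves (2).

We next find the smallest value of $G$.

**Lemma 4.** *For all $C\geq 1$, $G(C)\ge15/19$, with equality at $C=3$.*

*Proof.* We have $G(1)=1$. For $C\ge2$, put $t=1/(C-1)$, so that $Ct=1+t$. Then

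$$
\frac1{1-G(C)}=\sum_{k\ge0}C(C-1)\cdots(C-k+1)\,t^k .
$$

The terms are nonnegative and vanish for $k>C$. Keeping those with $k\le4$ gives

$$
\frac1{1-G(C)}\ \ge\ 1+(1+t)\big[\,2+(1-t)+(1-t)(1-2t)\,\big]=5-2t^2(1-t).
$$

The quantity $t^2(1-t)$ equals $0$ at $t=1$, equals $1/8$ at $t=1/2$, and is below $1/9$ for $t\le1/3$. Hence $1/(1-G(C))\ge19/4$. For $C=3$, we have $t=1/2$ and no nonzero term was dropped, so equality holds. ∎

It remains to exhibit instances in which no static policy does better.

**Lemma 5.** *Let $C\ge2$. Suppose that $a>0$ and $b\ge0$ satisfy*

$$
(a+bx)\,A(x)\le1\quad\text{for all }x\ge0,\quad\text{with equality at }x=C-1. \tag{5}
$$

*Then $\inf_{\Omega^1_{reg}(C)}\mathcal R^{sta*}/\mathcal R^*\le G(C)$.*

*Proof.* Take one class with arrival rate $\Lambda>1$ and exponential service times of mean $1$. Let

$$
F(p)=1-\frac{a}{\Lambda(p-b)},\qquad p\ge b+\frac a\Lambda .
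$$

The revenue rate is $r(\lambda)=a+b\lambda$, so $F$ is regular. By Erlang's formula and (5), $\mathcal R^{sta*}\le1$.

Consider the policy that uses rate $\Lambda$ when $N\le C-2$ and rate $1/\Lambda$ when $N=C-1$. Its occupancy is a birth–death chain. The stationary weights are $\Lambda^i/i!$ for $i\le C-1$ and $\Lambda^{C-2}/C!$ for $i=C$. Thus $\mathbb P(N=C-1)\to1$ as $\Lambda\to\infty$. By (1), the revenue of this policy is

$$
a\,\mathbb P(N<C)+b\,\mathbb E[N]\ \longrightarrow\ a+b(C-1)=\frac1{G(C)} .
$$

Therefore $\limsup_{\Lambda\to\infty}\mathcal R^{sta*}/\mathcal R^*\le G(C)$. ∎

For $C=3$, condition (5) holds with $a=59/75$ and $b=18/75$, because

$$
75\,S_3(x)-(59+18x)\,S_2(x)=\tfrac12\,(7x^3-20x^2-4x+32)=\tfrac12\,(x-2)^2(7x+8).
$$

Lemma 5 now shows that the first infimum in (3) is at most $G(3)=15/19$. By (2) and Lemma 4, the four quantities in (3) are nonincreasing from left to right. They are therefore all equal, which proves Theorem 1. ∎

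### 3.2 Tightness for Every Capacity

Theorem 1 needs tightness only at $C=3$, but Lemma 5 applies at every capacity. In this way we also recover the tightness results of Elmachtoub and Shi (2023, Lemma 5) for $\tilde{\boldsymbol\lambda}$ and of Elmachtoub and Shi (2026) for the best static policy at one location.

**Proposition 1.** *For every $C\ge1$,*

$$
\inf_M\ \inf_{\Omega^M_{reg}(C)}\frac{\mathcal R^{sta*}}{\mathcal R^*}
=\inf_M\ \inf_{\Omega^M_{reg}(C)}\frac{\mathcal R^{\tilde{\boldsymbol\lambda}}}{\mathcal R^*}=G(C).
$$

The proof, in Appendix A, takes $a+bx$ to be the tangent to $1/A(x)$ at $x=C-1$. This is also the source of the numbers $59/75$ and $18/75$.

## 4. Conclusion

The guarantee $G(C)$ rests on two bounds that hold for every policy: $\alpha\le1$ and $(1+\rho)\alpha\le C$. The averaged static policy has the same offered load. It approaches the first bound as the load falls and the second as the load rises. The two bounds coincide at load $C-1$, which is therefore the worst case. It would be interesting to know whether a similar occupancy identity can shorten the proof of the network guarantee of Elmachtoub and Shi (2026).

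## Appendix A. Proofs in Section 3.2

*Proof of Proposition 1.* For $C=1$, the claim follows from (2) and $G(1)=1$. For $C\ge2$, by (2) and Lemma 5, it suffices to find $a>0$ and $b\geq 0$ satisfying (5). We use a standard sign-change argument (see Karlin 1968).

Put $n=C-1$ and $Q=1/A$, and set

$$
b=Q'(n),\qquad a=Q(n)-bn .
$$

By Lemma 3, $Q(x)$ is nondecreasing and $Q(x)/(1+x)$ is nonincreasing. Hence $0\le b\le Q(n)/C$, and so $a\ge Q(n)/C>0$.

Condition (5) says that the polynomial

$$
P(x):=S_C(x)-(a+bx)S_{C-1}(x)=S_{C-1}(x)\big(Q(x)-a-bx\big)
$$

is nonnegative on $[0,\infty)$ and vanishes at $n$. By the choice of $a$ and $b$, we have $P(n)=P'(n)=0$. Write $P(nz)=\sum_{i=0}^C u_iz^i$. Then $\sum_iu_i=\sum_i i\,u_i=0$, so

$$
\sum_{i=0}^C u_i\,\ell(i)=0\qquad\text{for every affine function }\ell .
$$

For $i\le C-1$, we have $u_i=(1-a-bi)\,n^i/i!$. Since $b\ge0$, there is a $k\in\{0,\dots,C-1\}$ such that $u_i\ge0$ for $i<k$ and $u_i\le0$ for $k<i<C$.

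Fix $z>0$, and let $\ell$ be the affine function that agrees with the convex function $w\mapsto z^w$ at $w=k$ and $w=C$. The difference $z^i-\ell(i)$ is nonnegative for $i<k$, nonpositive for $k<i<C$, and zero for $i\in\{k,C\}$. Every term of

$$
P(nz)=\sum_{i=0}^C u_i\big(z^i-\ell(i)\big)
$$

is therefore nonnegative. By continuity $P(0)\ge0$ as well, and (5) follows. ∎
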